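\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\sP}{\mathsf P}
\newcommand{\spp}{\sigma_{\rm pp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{On the eigenvalues of the translation-invariant polaron}
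\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study self-trapping of the polaron at arbitrary energy. For the Fr\"ohlich Hamiltonian at any coupling, and for all comparable radial form factors, we prove that every eigenvalue is an eigenvalue of the polaron at rest plus a positive number of phonon energies. Such eigenvalues can occur: by adding a compactly supported function to Fr\"ohlich's form factor, we construct a translation-invariant polaron with a normalizable stationary state one phonon energy above the bottom of the spectrum. For Fr\"ohlich's own form factor there is no eigenvalue below the two-phonon threshold.
\end{abstract}

\section{Introduction}

Landau suggested that an electron in a perfect polar crystal can be trapped by the distortion it creates \cite{Lan33}. When the lattice is a quantum field, a trapped stationary state is a normalizable eigenvector of a translation-invariant Hamiltonian. It is known that there is no such state at the lowest energy. This paper is about all other energies.

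Let $\cF$ be the bosonic Fock space over $L^2(\R^3,dk)$, with number operator $N$, momentum $P_f=d\Gamma(k)$ and field operators $\phi(f)=a(f)+a^*(f)$. On $\mathscr H=L^2(\R^3,dx)\otimes\cF$ we consider
\begin{equation}
H=-\Delta_x+N+\phi(e^{-ikx}v),\qquad E_0:=\inf\sigma(H).
\end{equation}
Fr\"ohlich's model \cite{Fro54} has the form factor $v(k)=\sqrt\alpha/|k|$ with $\alpha>0$. More generally, we call a measurable radial function $v$ \emph{admissible} if
\begin{equation}\label{eq:adm}
c\,\langle k\rangle^{-1}\le v(k)\le C\,|k|^{-1},\qquad \langle k\rangle=(1+k^2)^{1/2},
\end{equation}
for some $c,C>0$. The operator $H$ is then defined by its quadratic form, see Appendix \ref{app:H}. The Lee--Low--Pines transformation \cite{LLP53} turns it into the direct integral of the operators
\begin{equation}
H(P)=(P-P_f)^2+N+\phi(v),\qquad P\in\R^3,
\end{equation}
on $\cF$. We write $\spp$ for the set of eigenvalues. By \cite[Thm.~XIII.85]{RS78}, $\lambda\in\spp(H)$ if and only if $\lambda\in\spp(H(P))$ for a set of momenta of positive measure. Self-trapping thus means that some energy band has a flat piece.

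For the lowest band of the Fr\"ohlich model this question has a long history, reviewed by Gerlach and L\"owen \cite{GL91}. It was settled by Lampart, Mitrouskas and My\'sliwy \cite{LMM23} and by Polzer \cite{Pol23}. They showed that $E(P)=\inf\sigma(H(P))$ is minimal only at $P=0$, so that $E_0\notin\spp(H)$. Schmidt \cite{Sch26} recently proved that this band ends at a finite momentum. Excited bands below the essential spectrum $[E_0+1,\infty)$ are absent at weak coupling \cite{Sei23,Mit26} and numerous at strong coupling \cite{MS23}. They cannot be flat, because they are analytic and $E(P)\to E_0+1$ as $|P|\to\infty$.

At energies $\lambda\ge E_0+1$ neither positivity nor the perturbation theory of isolated eigenvalues applies. For models with an ultraviolet cutoff, the continuous spectrum of the fibers below the two-phonon threshold was analyzed in \cite{AMZ05} at weak coupling and in \cite{MR13,DM15} at any coupling. An abstract criterion for the analyticity of embedded bands, based on a Mourre estimate, is given in \cite{EMR15}. We are not aware of an earlier result that restricts the eigenvalues of $H$ in $[E_0+1,\infty)$ at general coupling, or of a model of the above form that has one.

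\subsection{Main results}

The \emph{thresholds} are the energies of a polaron at rest accompanied by free phonons,
\begin{equation}
\mathcal T:=\{e+n\,|\,e\in\spp(H(0)),\ n=1,2,\dots\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $v$ be admissible and $\lambda\in\R\setminus\mathcal T$. Then $\lambda$ is an eigenvalue of $H(P)$ for at most finitely many values of $|P|$, and always with finite multiplicity.
\end{theorem}

\begin{corollary}\label{cor:main}
For every admissible $v$, in particular for the Fr\"ohlich model at every $\alpha>0$,
\begin{equation}
\spp(H)\subset\mathcal T\subset[E_0+1,\infty).
\end{equation}
\end{corollary}
\begin{proof}
Finitely many spheres have measure zero, and $H(0)\ge E_0$.
\end{proof}

The thresholds cannot be removed from this statement. Self-trapping does occur, already at the lowest energy that the corollary allows.

\begin{theorem}\label{thm:example}
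For every $\ell\in\N$ there is $\alpha_0>0$ with the following property. For each $\alpha\in(0,\alpha_0]$ there is a non-negative radial function $v_1\in C_c^\ell(\R^3\setminus\{0\})$ such that, for the admissible form factor $v=\sqrt\alpha/|k|+v_1$, the energy $E_0+1$ is an eigenvalue of $H$.
\end{theorem}

The exact scaling of Fr\"ohlich's form factor excludes this at the first thresholds.

\begin{theorem}\label{thm:froehlich}
If $v=\sqrt\alpha/|k|$ with any $\alpha>0$, then $H$ has no eigenvalue below $E_0+2$.
\end{theorem}

\begin{remark}
The function $v_1$ is fine-tuned and not small. The example still has $E(P)>E(0)$ for $P\neq0$, and its flat band consists of bound states of a polaron and a phonon. For the Fr\"ohlich model itself we do not decide whether a threshold $\lambda\ge E_0+2$ can be an eigenvalue. We make no claim about singular continuous spectrum.
\end{remark}

As in Thomas' theorem on periodic Schr\"odinger operators \cite{Tho73}, we prove Theorem \ref{thm:main} by continuing a flat band analytically to a region where it cannot exist. The new ingredient is an estimate of Combes--Thomas type \cite{CT73} that holds \emph{inside} the continuous spectrum. It states that a square-integrable solution of $(H-\mu)u=f$, with $f$ localized near finitely many points, is localized near the same points. We prove it by induction over the energy, since removing a phonon lowers $\mu$ by one and adds one point. The use of the pull-through formula \cite{Fro73} to gain compactness follows \cite{GLL01}.

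The proof of Theorem \ref{thm:example} uses a limit in which the polaron becomes Feynman's harmonic model \cite{Fey55}, together with the one-phonon ansatz familiar from scattering theory \cite{DM15,Sch26}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We work in the Lee--Low--Pines frame, where $H=H(\sP)$ on $L^2(\R^3;\cF)$ with $\sP=-i\nabla_x$. The electron momentum is $\mathsf p=\sP-P_f$, and $\hat u(q)=\int e^{-iqx}u(x)dx$. Let $\cQ$ be the form domain, with norm $\|(\mathsf p^2+N+1)^{1/2}u\|$, and let $\cQ^*$ be its dual. Multiplication by $\chi(x)$ has norm at most $\|\chi\|_\infty+\|\nabla\chi\|_\infty$ on both spaces. For a finite non-empty set $Y\subset\R^3$ put $d_Y(x)=\operatorname{dist}(x,Y)$ and
\begin{equation*}
\|u\|_{Y,\delta}=\|e^{\delta d_Y}u\|,\qquad \|u\|^+_{Y,\delta}=\|e^{\delta d_Y}u\|_{\cQ},\qquad \|f\|^-_{Y,\delta}=\|e^{\delta d_Y}f\|_{\cQ^*}.
\end{equation*}
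We write $y$ for the set $\{y\}$. All decay rates are taken in $(0,1]$.

Fix a large constant $c_0$ and set $G=(H+c_0)^{-1}$. The following standard facts are recalled in Appendix \ref{app:H}. The fibers $G(P)$ are bounded and holomorphic for $|\im P|<1$, and
\begin{equation}\label{eq:G}
\|Gf\|^+_{Y,\delta}\le C\|f\|^-_{Y,\delta},\qquad \|G(P)\Psi\|\le C\|\langle P-P_f\rangle^{-1}\Psi\|\quad(P\in\R^3).
\end{equation}
If $H(P)\Psi$ and $Hu$ belong to $D(N^{1/2})$, then for almost every $k$, with $c(k):=e^{-ikx}a(k)$,
\begin{equation}\label{eq:pull}
\begin{aligned}
(H(P-k)+1)a(k)\Psi&=a(k)H(P)\Psi-v(k)\Psi,\\
(H+1)c(k)u&=c(k)Hu-v(k)e^{-ikx}u.
\end{aligned}
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{eq:tail}
\sup_{q\in\R^3}\int_{|k|>K}\frac{dk}{|k|^2|k-q|^2}\le\frac CK .
\end{equation}

We call $\mu\in\R$ \emph{regular} if for every $n$ and $\delta$ there are $\delta'$ and $C$ such that
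\begin{equation}\label{eq:regular}
\|u\|^+_{Y,\delta'}\le C\,\|(H-\mu)u\|^-_{Y,\delta}\qquad\text{for all }u\in\cQ\text{ and all }Y\text{ with }|Y|\le n.
\end{equation}
It is important that $C$ does not depend on the positions of the points. Every $\mu<E_0$ is regular by the Combes--Thomas argument (Appendix \ref{app:H}). The next two propositions are proved in the following subsections.

\begin{proposition}\label{prop:fiber}
If $\mu-1$ is regular, then $\mu$ is an eigenvalue of $H(P)$ for at most finitely many values of $|P|$, and always with finite multiplicity.
\end{proposition}

\begin{proposition}\label{prop:step}
If $\mu-1$ is regular and $\mu\notin\spp(H(0))$, then $\mu$ is regular.
\end{proposition}

Let $\lambda\notin\mathcal T$. Then $\lambda-n\notin\spp(H(0))$ for all $n\ge1$, and $\lambda-n$ is regular for large $n$. Repeated use of Proposition \ref{prop:step} shows that $\lambda-1$ is regular, and Proposition \ref{prop:fiber} gives Theorem \ref{thm:main}.

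\subsection{Proof of Proposition \ref{prop:fiber}}\label{sec:fiber}

We supplement the eigenvalue equation by the pull-through formula. The resulting overdetermined system has closed range even inside the continuous spectrum.

\begin{lemma}\label{lem:compact}
Let $\cD(q)$, $q\in\R^3$, be bounded operators on $\cF$, norm continuous outside a closed null set, with
\begin{equation}\label{eq:D}
\|\cD(q)\Psi\|\le C\|\langle q-P_f\rangle^{-1}\Psi\|+C'|q|^{-1}\|\Psi\|.
\end{equation}
Put $(M(P)\Psi)(k)=a(k)\Psi+v(k)\cD(P-k)\Psi$ and
\begin{equation}\label{eq:L}
L(P)=\big(1-(\mu+c_0)G(P),\ (N+1)^{-1/2}M(P)\big):\ \cF\to\cF\oplus L^2(\R^3;\cF).
\end{equation}
\begin{itemize}
\item[\rm(i)] If $P\ne0$ or $C'=0$, then $L(P)$ is bounded, with closed range and finite-dimensional kernel.
\item[\rm(ii)] There is $c>0$ such that $\|L(P)\Psi\|\ge c\|\Psi\|$ for all sufficiently large $|P|$.
\end{itemize}
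\end{lemma}
\begin{proof}
By \eqref{eq:tail}, uniformly in $P$,
\begin{equation}\label{eq:Dtail}
\int_{|k|>K}v(k)^2\|\cD(P-k)\Psi\|^2dk\le CK^{-1}\|\Psi\|^2.
\end{equation}
In case (i) the map $k\mapsto v(k)\cD(P-k)$ is locally square integrable in operator norm, so $L(P)$ is bounded. The bound is uniform for $|P|\ge2$.

Suppose that $\|\Psi_j\|=1$ and $L(P_j)\Psi_j\to0$, where $P_j=P$ in case (i) and $|P_j|\to\infty$ in case (ii). The second component of \eqref{eq:L} gives
\begin{equation*}
\Psi_j^{(n+1)}(k,\cdot)=-(n+1)^{-1/2}v(k)\big(\cD(P_j-k)\Psi_j\big)^{(n)}+o(1),
\end{equation*}
with an error that is small in the direct sum over $n$. Hence $\limsup_j\|1_{N>m}\Psi_j\|\le Cm^{-1/2}$. By \eqref{eq:Dtail}, the sequence $(\Psi_j^{(n)})_j$ is tight in its first variable, and by symmetry in all variables.

In case (i) it is likewise equicontinuous in $L^2$ under translations of each variable. By the Kolmogorov--Riesz theorem, $(\Psi_j)$ has a convergent subsequence, which proves (i). In case (ii), tightness and \eqref{eq:G} give $G(P_j)\Psi_j\to0$. The first component of \eqref{eq:L} then forces $\Psi_j\to0$, a contradiction.
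\end{proof}

Now let $\mu-1$ be regular and fix $n$ and a rate $\delta_2$. By \eqref{eq:regular} there is a rate $\delta_3$, and for each $|Y|\le n$ a linear operator $\cD_Y$, such that
\begin{equation}\label{eq:left}
\|\cD_YF\|^+_{Y,\delta_3}\le C\|F\|^-_{Y,\delta_2},\qquad \cD_Y(H-\mu+1)w=w.
\end{equation}
The identity holds for all $w\in\cQ$ with $\|(H-\mu+1)w\|^-_{Y,\delta_2}<\infty$. Indeed, it defines $\cD_Y$ on a subspace of the Hilbert space with norm $\|\cdot\|^-_{Y,\delta_2}$. We extend $\cD_Y$ by continuity to the closure and by zero to the orthogonal complement. This construction commutes with translations and rotations.

Let $\theta$ be the Gaussian with $\hat\theta(k)=e^{-k^2/2}$, and define operators on $\cF$ by
\begin{equation}\label{eq:Dq}
\cD(q',q)\Psi=\big[\cD_0(\theta(x)e^{iqx}\Psi)\big]^\wedge(q'),\qquad \cD(q)=\cD(q,q).
\end{equation}
By \eqref{eq:left} they are holomorphic for $|\im q|,|\im q'|<\delta_3/2$. In that region
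\begin{equation*}
\|\cD(q',q)\Psi\|\le C\|\langle\mathsf p\rangle^{-1}e^{\delta_2|x|}\theta e^{iqx}\Psi\|\le C\|\langle\re q-P_f\rangle^{-1}\Psi\|,
\end{equation*}
by Peetre's inequality and because $e^{\delta_2|x|-x\cdot\im q}\theta$ is bounded in $H^1(\R^3)$. So Lemma \ref{lem:compact} applies with $C'=0$. Moreover, $L(P)$ is rotation covariant, and it is bounded and holomorphic in a tube around $\R^3$. We claim that
\begin{equation}\label{eq:kernel}
\ker L(P)=\ker(H(P)-\mu),\qquad P\in\R^3.
\end{equation}
The inclusion $\subset$ is clear. Let $H(P)\Psi=\mu\Psi$ and $X(q)=-a(P-q)\Psi/v(P-q)$. For any $q_0$, the function $\hat w(q)=\hat\theta(q-q_0)X(q)$ is square integrable by \eqref{eq:adm}. By \eqref{eq:pull} it solves $(H-\mu+1)w=\theta e^{iq_0x}\Psi$. Hence $\hat w(q)=\cD(q,q_0)\Psi$ almost everywhere. Thus $X$ has a continuous representative, and $X(q_0)=\cD(q_0)\Psi$. This says that $M(P)\Psi=0$.

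Consider the holomorphic family $\Gamma(P)=L(\bar P)^*L(P)$. For real $P_0$, Lemma \ref{lem:compact}(i) gives $0\notin\sigma_{\rm ess}(\Gamma(P_0))$. For $P$ near $P_0$ let $\Delta(P)$ be the product of the eigenvalues of $\Gamma(P)$ that emerge from zero, with $\Delta=1$ if there are none. This function is holomorphic. For real $P$ it vanishes exactly when $\mu\in\spp(H(P))$.

On a line through the origin, the accumulation points of such momenta therefore form an open and closed set. By Lemma \ref{lem:compact}(ii) these momenta are bounded, so there are finitely many of them. Rotation invariance completes the proof of Proposition \ref{prop:fiber}.\qed

\subsection{Proof of Proposition \ref{prop:step}}

We need the analogue of \eqref{eq:regular} for the Helmholtz equation. It is a quantitative many-center form of Rellich's theorem \cite{Rel43}, and is proved in Appendix \ref{app:helm}.

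\begin{lemma}\label{lem:helm}
For every $r>0$, $n$ and $\delta$ there are $\delta'$ and $C$ such that
\begin{equation*}
\|u\|_{Y,\delta'}\le C\|(-\Delta-r^2)u\|_{Y,\delta}
\end{equation*}
for all $|Y|\le n$ and all $u\in L^2(\R^3)$ with values in a Hilbert space.
\end{lemma}

Fix $n$ and $\delta$. Let $|Y|\le n$, $u\in\cQ$ and $f=(H-\mu)u$. Constants below do not depend on $Y$ or $u$. In Steps 1 and 2 we prove that, for some rate $\delta_5\le\delta$,
\begin{equation}\label{eq:apriori}
\|u\|^+_{Y,\delta_5}\le C\big(\|f\|^-_{Y,\delta}+\|u\|\big).
\end{equation}
Note that
\begin{equation}\label{eq:smooth}
\tilde u:=u-Gf=(\mu+c_0)Gu\quad\text{solves}\quad(H-\mu)\tilde u=(\mu+c_0)Gf.
\end{equation}
In view of \eqref{eq:G}, it is therefore enough to bound $\|u\|_{Y,\delta_5}$ by $C(\|f\|^+_{Y,\delta}+\|u\|)$.

\medskip\noindent\emph{Step 1: Removing a phonon.} We show that, for suitable rates $\delta_2,\delta_4$ and with $M$ as constructed in Section \ref{sec:fiber},
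\begin{equation}\label{eq:Mu}
\|M(\sP)u\|_{Y,\delta_4}\le C\big(\|f\|^+_{Y,\delta}+\|u\|\big).
\end{equation}
For $y,\xi\in\R^3$ let
\begin{equation*}
b(y,\xi)=(2\pi)^{-3}\int\hat\theta(k-\xi)e^{iky}\,\frac{c(k)}{v(k)}\,dk,\qquad \theta_{y,\xi}(x)=\theta(x-y)e^{-i\xi(x-y)}.
\end{equation*}
Dividing by $v$ removes the long range of the interaction. Indeed, by \eqref{eq:pull}, $w=b(y,\xi)u$ solves
\begin{equation*}
(H-\mu+1)w=F_1+F_2,\qquad F_1=b(y,\xi)f,\quad F_2=-\theta_{y,\xi}u.
\end{equation*}
Put $m=m(y,\xi)=\|F_1\|_{Y,\delta}+\|F_2\|^-_{y,\delta}$. Since $\mu-1$ is regular, $\|w\|^+_{Y\cup y,\delta_1}\le Cm$ for some $\delta_1\le\delta$.

We now separate the two sources. Let $D=d_Y(y)$ and $\chi(x)=\chi_0((x-y)/(D+1))$, where $\chi_0$ is smooth, equals one for $|x|\le1/3$ and vanishes for $|x|\ge2/3$. With $R=\chi F_1-(1-\chi)F_2+[H,\chi]w$ we have
\begin{equation*}
(H-\mu+1)\chi w=F_2+R,\qquad (H-\mu+1)(1-\chi)w=F_1-R.
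\end{equation*}
The function $\varphi=|x-y|+d_Y(x)+D$ is at most $6d_Y+4$ on $\operatorname{supp}\chi$, and at most $8|x-y|$ on $\operatorname{supp}(1-\chi)$. For $\delta_2=\delta_1/8$ this gives $\|e^{\delta_2\varphi}R\|_{\cQ^*}\le Cm$. We use the operators \eqref{eq:left} for this $\delta_2$ and obtain
\begin{equation}\label{eq:split}
b(y,\xi)u-\cD_Yb(y,\xi)f=-\cD_y\theta_{y,\xi}u+e(y,\xi),\qquad e=\cD_yR-\cD_YR.
\end{equation}
Let $\delta_4=\min\{\delta_3,\delta_2/2\}$. Since $d_Y(x)\le|x-y|+D$,
\begin{equation}\label{eq:e}
\|e(y,\xi)\|_{Y,\delta_4}\le Ce^{-\delta_2d_Y(y)/2}\,m(y,\xi).
\end{equation}

Next we take the Fourier transform of \eqref{eq:split} in $y$. By translation covariance and \eqref{eq:Dq}, the transform of $\cD_y\theta_{y,\xi}u$ is $e^{-ikx}\cD(\sP-k,\sP-\xi)u$; it suffices to check this on plane waves $u=e^{iPx}\Psi$. With $X(k)=(c(k)u-\cD_Yc(k)f)/v(k)$ we get, for each $\xi$ and almost every $k$,
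\begin{equation*}
\hat\theta(k-\xi)X(k)=-e^{-ikx}\cD(\sP-k,\sP-\xi)u+\int e^{-iky}e(y,\xi)\,dy.
\end{equation*}
The right side is continuous in $k$. So $X$ has a continuous representative and we may set $\xi=k$. This yields
\begin{equation*}
e^{-ikx}(M(\sP)u)(k)=\cD_Yc(k)f+v(k)\int e^{-iky}e(y,k)\,dy.
\end{equation*}
The first term contributes at most $C\|N^{1/2}f\|_{Y,\delta}$ to \eqref{eq:Mu}. By \eqref{eq:e} and the Cauchy--Schwarz inequality, the squared norm of the second is at most $C\iint v(\xi)^2m(y,\xi)^2dy\,d\xi$. Plancherel's theorem and the bound $\int v(\xi)^2\hat\theta(k-\xi)^2d\xi\le C\langle k\rangle^{-2}\le Cv(k)^2$ give
\begin{equation*}
\iint v(\xi)^2\|F_1\|_{Y,\delta}^2\,dy\,d\xi\le C\int\|c(k)f\|^2_{Y,\delta}\,dk=C\|N^{1/2}f\|_{Y,\delta}^2.
\end{equation*}
Since $\int v(\xi)^2\langle\mathsf p-\xi\rangle^{-2}d\xi\le C$, also
\begin{equation*}
\iint v(\xi)^2\big(\|F_2\|^-_{y,\delta}\big)^2dy\,d\xi\le C\int\|e^{\delta|x-y|}\theta(x-y)u\|^2dy\le C\|u\|^2.
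\end{equation*}
This proves \eqref{eq:Mu}. The first component of $L(\sP)u$ is $Gf$, so $L(\sP)u$ satisfies the same bound.

\medskip\noindent\emph{Step 2: Reduction to the Helmholtz equation.} By Section \ref{sec:fiber}, $\Gamma(P)$ is invertible for real $P$ outside finitely many spheres $|P|=r_j$. All $r_j$ are positive because $\mu\notin\spp(H(0))$. Near a point of such a sphere, $\Delta(P)$ depends only on $P^2$ by rotation covariance. It is thus $(P^2-r_j^2)^{m_j}$ times a non-vanishing holomorphic function. By Cramer's rule, $\Delta(P)\Gamma(P)^{-1}$ is holomorphic there. Hence
\begin{equation*}
\Xi(P)=\varpi(P)\,\Gamma(P)^{-1}L(\bar P)^*,\qquad \varpi(P)=\prod_j\Big(\frac{P^2-r_j^2}{P^2+1}\Big)^{m_j},
\end{equation*}
is holomorphic and bounded in a tube $|\im P|<2\varepsilon$. For large $|\re P|$ this follows from Lemma \ref{lem:compact}(ii) and Cauchy's estimates for $\Gamma$.

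Conjugation with $e^{q\cdot x}$, $|q|=\varepsilon$, shows that the part of $\Xi(\sP)$ between two unit cubes at distance $d$ has norm at most $Ce^{-\varepsilon d}$. By Schur's test, $\Xi(\sP)$ is bounded in $\|\cdot\|_{Y,\delta'}$ for $\delta'\le\varepsilon/2$, uniformly in $Y$. Therefore $\varpi(\sP)u=\Xi(\sP)L(\sP)u$ obeys a bound of the form \eqref{eq:Mu}.

If $u'\in\mathscr H$ and $h=(\sP^2-r^2)(\sP^2+1)^{-1}u'$, then $u'=h+(1+r^2)u''$, where $u''=(\sP^2+1)^{-1}u'$ solves $(-\Delta-r^2)u''=h$. So Lemma \ref{lem:helm} removes the factors of $\varpi$ one at a time, and \eqref{eq:apriori} follows.

\medskip\noindent\emph{Step 3: Removing $\|u\|$.} It remains to show that $\|u\|\le C\|f\|^-_{Y,\delta}$. If this fails, there are $Y_j$ and $u_j$ with $\|u_j\|=1$ and $\|f_j\|^-_{Y_j,\delta}\to0$. By \eqref{eq:apriori}, $\|u_j\|^+_{Y_j,\delta_5}$ is bounded. After a translation we may assume that $0\in Y_j$ and $\|1_{|x|\le R_0}u_j\|\ge c>0$ for some fixed $R_0$.

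Along a subsequence, $Y_j$ consists of points that stay bounded and points at distance at least $D_j\to\infty$ from the origin. On the support of $\chi_j=\chi_0(2x/D_j)$ we have $d_{Y_j}(x)\ge|x|-C$, and the derivatives of $\chi_j$ tend to zero. Replace $u_j$ by $\chi_ju_j$ and then apply \eqref{eq:smooth}. The new sequence satisfies
\begin{equation*}
\|u_j\|\ge c/2,\qquad\|u_j\|^+_{0,\delta_5}\le C,\qquad\|f_j\|^+_{0,\delta_5}\to0.
\end{equation*}
Let $\cD'$ be the operator \eqref{eq:left} for $Y=\{0\}$, with $\delta_5/2$ in place of $\delta_2$. By \eqref{eq:pull},
\begin{equation*}
c(k)u_j=\cD'c(k)f_j-v(k)\cD'e^{-ikx}u_j.
\end{equation*}
The first term tends to zero in $L^2(dk;\mathscr H)$. The second is tight in $k$ by \eqref{eq:tail}, and $k\mapsto\cD'e^{-ikx}u_j$ is uniformly bounded and Lipschitz.

Undoing the Lee--Low--Pines transformation turns $c(k)$ into $a(k)$ and $\mathsf p$ into $-i\nabla_x$. The bound on $\|u_j\|^+_{0,\delta_5}$ controls $N$ and the variable $x$. As in Lemma \ref{lem:compact}, Bose symmetry and the Kolmogorov--Riesz theorem give a convergent subsequence. Its limit is an eigenvector of $H$ with eigenvalue $\mu$, which contradicts Proposition \ref{prop:fiber}.\qed

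\section{Proof of Theorem \ref{thm:example}}

We couple the electron strongly to phonons of small momentum. The condition that $E_0+1$ is an eigenvalue of $H(P)$ then reduces to a scalar equation, and we solve this equation for the form factor on an interval of momenta.

Fix $\ell\ge1$ and let $\cJ=(\frac12,3)$. Let $\cB=H^{\ell+3}(1,2)$, a Banach algebra of real functions of a variable $s$. Radial functions are identified with functions of $r=|k|$. For a radial $\rho$ supported in $B=\{|k|\le\Lambda\}$, and a multi-index $\beta$ with $\beta_1\ge2$ and $\beta_1,\beta_2$ even, put
\begin{equation}\label{eq:mom}
m_\beta[\rho](s)=\int\frac{k^\beta\rho(k)}{|k-se_3|^2}\,dk=c_\beta\int_0^\infty\rho(r)\,r^{|\beta|}\,t_\beta(s/r)\,dr.
\end{equation}
Here $0<c_\beta\le2\pi$ and, with $Q_\beta(c)=c^{\beta_3}(1-c^2)^{(\beta_1+\beta_2)/2}$,
\begin{equation}\label{eq:t}
t_\beta(u)=\int_{-1}^1\frac{Q_\beta(c)\,dc}{1+u^2-2uc}=-\frac1u\,Q_\beta\Big(\frac{1+u^2}{2u}\Big)\log|1-u|+(\text{analytic for }u>0).
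\end{equation}
The coefficient of the logarithm vanishes to second order at $u=1$. Near $r=s$ the operator \eqref{eq:mom} therefore has order $-3$, and
\begin{equation}\label{eq:mombound}
\|m_\beta[\rho]\|_\cB\le C_\Lambda^{|\beta|}\big(\|\rho\|_{L^1(B)}+\|\rho\|_{H^\ell(\cJ)}\big).
\end{equation}
We set
\begin{equation}
V[\rho]=m_{(2,0,2)}-\frac{m_{(2,0,1)}^2}{m_{(2,0,0)}},\qquad \gamma(\Omega)=\frac{4(\Omega^2+9\Omega+2)}{(\Omega+1)(4\Omega^2-1)}.
\end{equation}
The following proposition is proved in Section \ref{sec:eff}.

\begin{proposition}\label{prop:eff}
Let $\Lambda\ge10$, $g>0$ and $\Omega=(1+4g^2)^{1/2}$. Let $\mathcal K$ be a set of radial functions $\rho\ge0$ supported in $B$, such that $\int k_1^2\rho\,dk=g^2$ and $\sqrt\rho$ is bounded in $L^2(B)\cap H^\ell(\cJ)$. For every small $\eta>0$ there is $\alpha_0>0$ such that the following holds for $0<\alpha\le\alpha_0$, $\rho\in\mathcal K$ and
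\begin{equation}\label{eq:v}
v(k)=\sqrt\alpha/|k|+\eta^{-5/2}\sqrt{\rho(k/\eta)}.
\end{equation}
There is $\cE[\rho]\in\cB$, with $\|\cE[\rho]\|_\cB\le C\eta$, such that $E_0+1\in\spp(H(\eta se_3))$ for every $s\in[1,2]$ with
\begin{equation}\label{eq:eff}
\gamma(\Omega)\,V[\rho](s)=1+\cE[\rho](s).
\end{equation}
The constant $C$ depends only on $\ell$, $\Lambda$ and $\mathcal K$. For each $s$, $\cE[\rho](s)$ is continuous under uniform convergence of $\rho$.
\end{proposition}

Write $T=m_{(2,0,2)}$ and $t=t_{(2,0,2)}$, so that $T[\rho](s)=\pi\int\rho(r)r^4t(s/r)dr$. The next lemma says that $T[r^{-4}]$ is formally constant, and that small deviations from a constant can be corrected.

\begin{lemma}\label{lem:model}
{\rm(i)} For all $s>0$, $\int_0^\infty(t(s/r)-t(0))\,dr=0$.

{\rm(ii)} There is a bounded linear map $\mathcal R:\cB\to H_0^\ell(\cJ)$ with $T[\mathcal RF]=F$ and $\int r^4\,\mathcal RF\,dr=0$.
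\end{lemma}
\begin{proof}
Since $t$ is even, we may integrate over $r\in\R$ in (i). For $|c|<1$,
\begin{equation*}
\lim_{R\to\infty}\int_{-R}^R\Big(\frac{r^2}{r^2+s^2-2rsc}-1\Big)dr=\pi s\,\frac{2c^2-1}{\sqrt{1-c^2}}.
\end{equation*}
The claim follows from $\int_{-1}^1c^2(2c^2-1)\sqrt{1-c^2}\,dc=2\cdot\frac\pi{16}-\frac\pi8=0$.

For (ii) it suffices to show that $\sigma\mapsto(T[\sigma],\int r^4\sigma)$ maps $H_0^\ell(\cJ)$ onto $\cB\oplus\R$. By \eqref{eq:t}, the leading singularity of $t$ is $(1-u)^2\log|1-u|$. So $T$ is elliptic of order $-3$. As $[1,2]\subset\cJ$, it has a right parametrix, and the range is closed.

A functional that annihilates the range gives a distribution $\Theta$ supported in $[1,2]$ such that $\langle\Theta,t(\cdot/r)\rangle$ is constant on $\cJ$. This expression is analytic in $r\notin[1,2]$ and tends to zero as $r\to0$. Hence the constant is zero, and the multiplicative convolution of $\Theta$ and $t$ vanishes on $(0,\infty)$. The Mellin transform of $\Theta$ is entire, and that of $t\in L^1(0,\infty)$ is non-zero on an interval. Thus $\Theta=0$.
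\end{proof}

We can now prove the theorem. Choose $\varepsilon>0$ so small that $|\sigma|\le\frac12r^{-4}$ for all $\sigma$ in
\begin{equation*}
\mathcal C=\Big\{\sigma\in H_0^\ell(\cJ)\ \Big|\ \|\sigma\|_{H^\ell}\le\varepsilon,\ \int r^4\sigma\,dr=0\Big\}.
\end{equation*}
Let $\chi\in C_c^\infty(1/\Lambda,\Lambda)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[2/\Lambda,\Lambda/2]$. Fix a non-zero $\varphi\ge0$ in $C_c^\infty(\frac12,1)$. For $n>\Lambda$ set
\begin{equation*}
\rho_0(r)=\chi(r)^2r^{-4}+n^6\varphi(nr)^2.
\end{equation*}
By Lemma \ref{lem:model}(i), with $c_\Lambda=\pi t(0)\int\chi^2dr>0$,
\begin{equation*}
T[\chi^2r^{-4}]=c_\Lambda+\pi\int_0^\infty(\chi^2-1)\big(t(s/r)-t(0)\big)dr=c_\Lambda+O(\Lambda^{-1})\quad\text{in }\cB.
\end{equation*}
The second term of $\rho_0$ contributes $O(n^{-1})$ to $m_{(2,0,2)}$ and $O(1)$ to $m_{(2,0,1)}$. It contributes $cns^{-2}+O(1)$, with $c>0$, to $m_{(2,0,0)}$. Consequently, for $\sigma\in\mathcal C$,
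\begin{equation*}
V[\rho_0+\sigma]=c_\Lambda+T[\sigma]+\cE_0[\sigma],\qquad\|\cE_0[\sigma]\|_\cB\le C\Lambda^{-1}+C_\Lambda n^{-1}.
\end{equation*}
We fix first $\Lambda$ and then $n$ so that $\|\mathcal R\|\,\|\cE_0[\sigma]\|_\cB\le\varepsilon/2$.

Take $\rho=\mathfrak a(\rho_0+\sigma)$ with $\mathfrak a>0$. Then $g^2=\mathfrak a\int k_1^2\rho_0\,dk$ does not depend on $\sigma$. Since $\gamma(1)=8$ and $\gamma(\Omega)\sim1/\Omega$ at infinity, $\mathfrak a\gamma(\Omega)$ takes all positive values. We fix $\mathfrak a$ with $\mathfrak a\gamma(\Omega)c_\Lambda=1$. As $V$ is homogeneous of degree one, \eqref{eq:eff} then holds for all $s\in[1,2]$ provided that
\begin{equation*}
\sigma=\mathcal R\big(c_\Lambda\,\cE[\mathfrak a(\rho_0+\sigma)]-\cE_0[\sigma]\big).
\end{equation*}
For small $\eta$ the right side maps $\mathcal C$ into itself. It is weakly continuous, since weak convergence in $\mathcal C$ implies uniform convergence, and a bounded, pointwise convergent sequence in $\cB$ converges weakly. The Schauder--Tychonoff theorem gives a fixed point.

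For this $\sigma$, rotation invariance shows that $E_0+1$ is an eigenvalue of $H(P)$ whenever $\eta\le|P|\le2\eta$. It is therefore an eigenvalue of $H$. Finally, $\sqrt\rho\in C_c^{\ell-1}(\R^3\setminus\{0\})$ and $\ell$ was arbitrary. This proves Theorem \ref{thm:example}.

\subsection{Proof of Proposition \ref{prop:eff}}\label{sec:eff}

All estimates in this subsection are uniform in $\rho\in\mathcal K$.

\medskip\noindent\emph{Step 1: Scaling.} Rescale the phonon momenta by $\eta$. The form factor \eqref{eq:v} becomes $\eta^{-1}w+v_>$, where
\begin{equation*}
w=\sqrt\rho+\eta^{3/2}\sqrt\alpha\,|k|^{-1}1_B,\qquad v_>=\sqrt{\alpha\eta}\,|k|^{-1}1_{B^c}.
\end{equation*}
After the Weyl transformation $a(k)\mapsto a(k)-w(k)/\eta$, the operator $H(p)+\|w\|^2/\eta^2$ becomes
\begin{equation}
K(p)=\Pi(p)^2+N+\phi(v_>),\qquad\Pi(p)=p-\eta P_f+A,\quad A=\phi(kw).
\end{equation}
It is rotation covariant and commutes with complex conjugation. For $k\in B$ and $\xi=\eta k$, the formula \eqref{eq:pull} now reads
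\begin{equation}\label{eq:pull2}
a(k)K(p)=(K(p-\xi)+1)a(k)+\eta^{-1}w(k)\big(K(p)-K(p-\xi)\big).
\end{equation}

\noindent\emph{Step 2: The harmonic limit.} For $\alpha=\eta=0$ we obtain $K^0(p)=(p+A)^2+N$, which we consider on the Fock space $\cF_B$ over $L^2(B)$. Write $A=g(b+b^*)$ with $b_j=a(k_jw)/g$, and let $N_\perp$ count the phonons in the other modes. Define new annihilation operators $d_j$ by $b=((1+\Omega)d+(1-\Omega)d^*)/(2\sqrt\Omega)$. Then, up to an additive constant,
\begin{equation}\label{eq:K0}
K^0(p)=\Omega\,(d+\varkappa p)^*\cdot(d+\varkappa p)+N_\perp+\frac{p^2}{\Omega^2},\qquad\varkappa^2=\frac{\Omega^2-1}{\Omega^3}.
\end{equation}
The ground state $\psi^0(p)$ is a coherent state, and the spectral gap is one.

Let $I^0f=a^*(f)\psi^0(0)$. Then $I^{0*}I^0\ge1$. The operator $I^0I^{0*}$ equals $\nu=(1+\Omega)^2/(4\Omega)$ on the states $d_j^*\psi^0(0)$. It equals one on the other states with a single excitation, and zero on the orthogonal complement of all these. Hence $\widetilde K^0=K^0(0)-E^0(0)-1+I^0I^{0*}$ is invertible.

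\medskip\noindent\emph{Step 3: Perturbation theory.} First let $\alpha=0$ and work on $\cF_B$, where $|P_f|\le\Lambda N$. For $p$ in a bounded subset of $\R^3$, the resolvents $R=(K(p)+1)^{-1}$ and $R^0=(K^0(p)+1)^{-1}$ satisfy
\begin{equation*}
R-R^0=\eta R\,\big(\Pi(p)\cdot P_f+P_f\cdot(p+A)\big)R^0
\end{equation*}
in the sense of forms. Since $K(p)=\Pi(p)^2+N$ and $NR^0$ is bounded, it follows that
\begin{equation}\label{eq:res}
\|(K(p)+1)^{1/2}(R-R^0)\|\le C\eta.
\end{equation}
In particular $\Pi(0)R-AR^0=O(\eta)$ at $p=0$. A Neumann series based on $K(p)=K(0)+2p\cdot\Pi(0)+p^2$ extends these estimates to a complex ball $|p|<p_0$ that does not depend on $\eta$.

On this ball $K(p)$ has a simple isolated eigenvalue $E(p)$, which for real $p$ is the ground state energy. Let $Q(p)$ be its projection and $|0\rangle$ the vacuum. We choose the eigenvector $\psi(p)=Q(p)|0\rangle/\langle0|Q(p)|0\rangle^{1/2}$. Define
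\begin{equation}
If=\int_Bf(k)\,a^*(k)\psi(p-\eta k)\,dk,\qquad\widetilde K=K(p)-E(0)-1+II^*.
\end{equation}
Here and below, adjoints and inner products are continued holomorphically from real parameters. Expanding $\psi(p-\eta k)$ in powers of $\eta k$ shows that $I:L^2(B)\to\cF_B$ is bounded. After decreasing $p_0$, the quantities
\begin{equation}\label{eq:data}
E(p),\quad(N+1)^{1/2}\psi(p),\quad\Pi(p)\psi(p),\quad(K(p)+1-E(p'))^{-1},\quad I,\quad\widetilde K^{-1}
\end{equation}
are holomorphic and uniformly bounded for $|p|,|p'|<p_0$. They differ by $O(\eta)$ from their values at $\eta=0$. Moreover,
\begin{equation}\label{eq:min}
\inf\sigma(K(p))\ge E(0)+c\min\{p^2,1\},\qquad p\in\R^3.
\end{equation}
Near $p=0$ this holds because $E(p)-E(0)$ is even and converges holomorphically to $p^2/\Omega^2$. On the rest of a bounded set it follows from \eqref{eq:res}. For large $p$, note that a bound on $\langle K(p)\rangle$ bounds $|p|\le|\langle\Pi(p)\rangle|+\eta\Lambda\langle N\rangle+|\langle A\rangle|$.

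Now include the phonons outside $B$, which are still uncoupled. The eigenvalue $E(p)$ remains simple and isolated, and \eqref{eq:min} remains true. Let $p=\eta se_3$ with $s\in[1,2]$. On states with one outer phonon we have $\widetilde K\ge c\eta^2$, by \eqref{eq:min} and because $|se_3-k|\ge1$ for $k\notin B$. On states with more outer phonons, $\widetilde K\ge1$. So $\widetilde K$ is invertible on $\cF$, also for $s$ in an $\eta$-dependent complex neighborhood of $[1,2]$.

Finally, fix $\eta$ and switch on $\alpha$. By \eqref{eq:form} below, the change of $K(p)$ is form bounded by $o(1)(K(p)+1)$ as $\alpha\to0$, uniformly in real $p$. Hence the quantities \eqref{eq:data} converge uniformly to their values at $\alpha=0$; for $\widetilde K^{-1}$ this holds on the neighborhood just described. For small $\alpha$ the bound \eqref{eq:min} persists and $I^*I\ge\frac12$. In particular, $E(0)$ corresponds to $E_0$. The same argument shows that all these quantities are continuous in $w\in L^2(B)$.

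\medskip\noindent\emph{Step 4: Reduction to one phonon.} Let $p=\eta se_3$ and $z=E(0)+1$. With $\xi=\eta k$ we abbreviate
\begin{equation*}
\psi=\psi(p-\xi),\qquad\epsilon=E(p-\xi)-E(0),\qquad j=\big(K(p)-K(p-\xi)\big)\psi=\big(2\xi\cdot\Pi(p-\xi)+\xi^2\big)\psi.
\end{equation*}
Primes denote the same objects at $\xi'=\eta k'$. Put $Jf=\eta^{-1}\int_Bf(k)w(k)\,j\,dk$. The adjoint of \eqref{eq:pull2} gives
\begin{equation}\label{eq:IJ}
(K(p)-z)I=I\epsilon+J,\qquad\text{hence}\qquad\widetilde KI=IX+J,\quad X:=\epsilon+I^*I\ge\tfrac12.
\end{equation}
For $0\ne f\in L^2(B)$ let $\Psi=If-\widetilde K^{-1}Jf$. This vector is non-zero, since $\widetilde K\Psi=IXf$. Using $XI^*\widetilde K^{-1}=I^*-J^*\widetilde K^{-1}$ we find
\begin{equation*}
(K(p)-z)\Psi=I(\epsilon+I^*\widetilde K^{-1}J)f=IX^{-1}\mathcal Mf,\qquad\mathcal M=X\epsilon+I^*J-J^*\widetilde K^{-1}J.
\end{equation*}
It therefore suffices to find a non-zero $f$ with $\mathcal Mf=0$.

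By \eqref{eq:pull2} we have $a(k)\psi(q)=-\eta^{-1}w(k)\,\mathsf r(\xi,q)$, where
\begin{equation*}
\mathsf r(\xi,q)=\big[(K(q-\xi)+1-E(q))^{-1}-1\big]\psi(q).
\end{equation*}
We compute $I^*I$ from the commutation relations, and $I^*J$ by applying the adjoint of \eqref{eq:IJ} to $\psi'$. The result is that $\mathcal M-\epsilon(1+\epsilon)$ has the integral kernel $\eta^{-2}w(k)W(\xi,\xi')w(k')$, with
\begin{equation}\label{eq:W}
\begin{aligned}
W(\xi,\xi')={}&\epsilon'\,\langle\mathsf r(\xi',p-\xi),\mathsf r(\xi,p-\xi')\rangle+\langle j,\psi'\rangle\\
&-(1+\epsilon-\epsilon')\langle\psi,\mathsf r(\xi,p-\xi')\rangle-\langle j,\widetilde K^{-1}j'\rangle.
\end{aligned}
\end{equation}
Substituting $f=wh/(\epsilon(1+\epsilon))$, we see that $\mathcal Mf=0$ follows from
\begin{equation}\label{eq:h}
h(k)=\eta^{-4}\int_BZ(\eta k,\eta k')\frac{w(k')^2h(k')}{|k'-se_3|^2}\,dk',\qquad Z=-W\,\frac{(p-\xi')^2}{\epsilon'(1+\epsilon')}.
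\end{equation}
We look for an analytic $h\neq0$ that is odd in $k_1$. Then $|f|\le Cw/|k-se_3|$, so $f$ is a non-zero element of $L^2(B)$.

Since $E(q)$ is a holomorphic function of $q^2$, the function $Z=\sum Z_{\beta\beta'}(s)\xi^\beta\xi'^{\beta'}$ is holomorphic in a fixed neighborhood of zero. Let $W^0$ and $Z^0$ be formed with the data of Step 2 at $p=0$. By Step 3 and Cauchy's estimates, for $\alpha\le\alpha_0(\eta)$,
\begin{equation}\label{eq:Z}
\|Z_{\beta\beta'}-Z^0_{\beta\beta'}\|_\cB\le\eta\,C^{1+|\beta|+|\beta'|},\qquad|Z^0_{\beta\beta'}|\le C^{1+|\beta|+|\beta'|}.
\end{equation}

\noindent\emph{Step 5: The limiting kernel.} By $O(3)$ invariance, $W^0$ is a power series in $\xi^2$, $\xi'^2$ and $\tau=\xi\cdot\xi'$. We compute it modulo $\xi^2$ and $\xi'^2$, so that $\epsilon\equiv\epsilon'\equiv0$. Let $U(\xi)=e^{\varkappa\xi\cdot(d^*-d)}$ and $\widehat K=\Omega\,d^*\cdot d+N_\perp$. By \eqref{eq:K0},
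\begin{equation*}
\psi^0(-\xi)=U(\xi)\psi^0(0),\qquad K^0(-\xi)-E^0(0)=U(\xi)\big(\widehat K+\xi^2/\Omega^2\big)U(-\xi).
\end{equation*}
For a function $F$ of $\widehat K$ we have $\langle\psi^0(\xi),F(\widehat K)\psi^0(\xi')\rangle\equiv\sum_nF(n\Omega)(\varkappa^2\tau)^n/n!$. The last three terms of \eqref{eq:W} therefore give
\begin{equation*}
W^0\equiv\sum_{n\ge0}\frac{(\varkappa^2\tau)^n}{n!}\Big[n\Omega+1-\frac1{n\Omega+1+2\tau/\Omega^2}-\frac{n^2\Omega^2}{n\Omega-1+\nu\delta_{n1}}\Big]=W_1\tau+W_2\tau^2+\dots,
\end{equation*}
where
\begin{equation*}
W_1=\frac{(\Omega+1)\,\nu}{\Omega\,(\Omega-1+\nu)},\qquad W_2=-\frac4{\Omega^4}+\frac{2\varkappa^2}{\Omega^2(\Omega+1)^2}-\frac{2\Omega\varkappa^4}{4\Omega^2-1}=-\frac{\gamma(\Omega)}{2\Omega^2}.
\end{equation*}
Let $\mathbf a=(1,0,0)$ and $\mathbf b=(1,0,1)$. Multiples of $\xi^2$ or $\xi'^2$ do not contribute to the coefficients with these indices, so
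\begin{equation}\label{eq:Z0}
Z^0_{\mathbf{aa}}=-\Omega^2W_1\ne0,\qquad Z^0_{\mathbf{ab}}=Z^0_{\mathbf{ba}}=0,\qquad Z^0_{\mathbf{bb}}=\gamma(\Omega).
\end{equation}

\noindent\emph{Step 6: The scalar equation.} Let $h=\sum h_\beta(s)k^\beta$, where from now on $\beta_1$ is odd and $\beta_2$ is even. By reflection symmetry, the right side of \eqref{eq:h} has the same form. Equation \eqref{eq:h} thus becomes
\begin{equation}\label{eq:system}
h_\beta=\sum_{\beta'}\eta^{|\beta|+|\beta'|-4}Z_{\beta\beta'}\,y_{\beta'},\qquad y_\beta:=\sum_{\beta'}m_{\beta+\beta'}[w^2]\,h_{\beta'}.
\end{equation}
We use the norm $\|h\|=\sum R_1^{|\beta|}\|h_\beta\|_\cB$ with $R_1\ge\Lambda$ large and fixed. Then $\|y_\beta\|_\cB\le CR_1^{|\beta|}\|h\|$ by \eqref{eq:mombound}.

All indices other than $\mathbf a$ and $\mathbf b$ have degree at least three. Let $h_\perp$ collect the corresponding coefficients. Solve the row $\beta=\mathbf a$ for $y_{\mathbf a}$ and insert the result in the other rows. By \eqref{eq:Z} and \eqref{eq:Z0}, the system \eqref{eq:system} is equivalent to
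\begin{equation*}
y_{\mathbf a}=O(\eta^2)h,\qquad h_\perp=O(\eta)h,\qquad h_{\mathbf b}=\gamma(\Omega)y_{\mathbf b}+O(\eta)h.
\end{equation*}
Here $O(\eta^j)$ denotes a linear map of norm at most $C\eta^j$ that acts pointwise in $s$.

Set $h_{\mathbf b}=1$. Since $m_{2\mathbf a}\ge g^2/(\Lambda+2)^2$ is invertible in $\cB$, the first two equations can be solved by a Neumann series. The solution satisfies
\begin{equation*}
h_{\mathbf a}=-\frac{m_{\mathbf a+\mathbf b}}{m_{2\mathbf a}}+O(\eta),\qquad h_\perp=O(\eta),\qquad y_{\mathbf b}=V[w^2]+O(\eta)=V[\rho]+O(\eta).
\end{equation*}
The third equation then takes the form \eqref{eq:eff}, and wherever it holds, $h$ solves \eqref{eq:h}. All coefficients are real. The continuity of $\cE[\rho](s)$ follows from Step 3 and the uniform convergence of the series.\qed

\section{Proof of Theorem \ref{thm:froehlich}}

We use two known facts about the Fr\"ohlich model. First, $\sigma_{\rm ess}(H(q))=[E_0+1,\infty)$ for all $q$ \cite[Lem.~1.1, Thm.~1.2]{LMM23}. Second, $\inf\sigma(H(q))\to E_0+1$ as $|q|\to\infty$; this follows from \cite[Thm.~2.4]{Mol06} and \cite[Prop.~A.2]{LMM23}, or from \cite[Thm.~1.1]{Sch26}.

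At a threshold, the eigenvector can be singular at $k=P$. To keep this singularity fixed we vary $|P|$ by dilations, as in \cite{AC71}. Since $v$ is homogeneous, $H(sq)$ is unitarily equivalent to
\begin{equation*}
H_s(q)=s^2(q-P_f)^2+N+s^{1/2}\phi(v).
\end{equation*}
This is a holomorphic family of forms in $q$ and in $s$ near $1$.

Let $\lambda<E_0+2$ and $R_s(q)=(H_s(q)-\lambda+1)^{-1}$. By the second fact there is $r_1$ such that, for $|q|\ge r_1$ and $s$ near $1$, $R_s(q)$ exists and satisfies $\|R_s(q)\Psi\|\le C\|\langle q-P_f\rangle^{-1}\Psi\|$. By the first fact and the analytic Fredholm theorem, $\zeta\mapsto R_1(\zeta\omega)$ is meromorphic near the real axis. Its poles $\zeta_j$ do not depend on the unit vector $\omega$.

Choose a contour $\mathscr C$ around $[0,r_1]$ that meets no pole and encloses no pole outside $[0,r_1)$. For real $s$ near $1$ the poles of $R_s(\zeta\omega)$ are $\zeta_j/s$, so $\mathscr C$ keeps these properties. Define
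\begin{equation*}
\cD_s(r\omega)=\frac1{2\pi ir}\oint_{\mathscr C}\frac{\zeta R_s(\zeta\omega)}{\zeta-r}\,d\zeta\quad(0<r<r_1),\qquad\cD_s(q)=R_s(q)\quad(|q|\ge r_1).
\end{equation*}
This family is holomorphic in $s$ and satisfies \eqref{eq:D}. For $P\ne0$ let $L_s(P)$ be the operator \eqref{eq:L} formed with $H_s$, $s^{1/2}v$, $\cD_s$ and $\mu=\lambda$. It is bounded and holomorphic in $s$ near $1$.

Let $s$ be real and $H_s(P)\Psi=\lambda\Psi$. By \eqref{eq:pull},
\begin{equation*}
a(P-q)\Psi=-s^{1/2}v(P-q)R_s(q)\Psi.
\end{equation*}
Hence $\int_0^{r_1}\|rR_s(r\omega)\Psi\|^2dr<\infty$ for almost every $\omega$. For such $\omega$, the function $\zeta R_s(\zeta\omega)\Psi$ has no pole inside $\mathscr C$, and Cauchy's formula gives $\cD_s(q)\Psi=R_s(q)\Psi$. Thus $\ker L_s(P)=\ker(H_s(P)-\lambda)$.

By Lemma \ref{lem:compact}(i), the determinant argument of Section \ref{sec:fiber} applies to $L_{\bar s}(P)^*L_s(P)$ near $s=1$. It shows that the accumulation points of $\{|P|:\lambda\in\spp(H(P))\}$ form an open and closed subset of $(0,\infty)$. By Lemma \ref{lem:compact}(ii) this subset is bounded, hence empty. So $\lambda\in\spp(H(P))$ only for a null set of momenta, and $\lambda\notin\spp(H)$.\qed

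\appendix

\section{Definition and basic properties of the Hamiltonian}\label{app:H}

Let $h_0=(P-P_f)^2+N+1$. As in \cite[Sec.~2.1 and App.~A]{LMM23}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:form}
\|a(v)h_0^{-1/2}\Psi^{(n)}\|^2\le n\,\sup_q\int\frac{v(k)^2\,dk}{(k-q)^2+n+1}\ \|\Psi^{(n)}\|^2.
\end{equation}
For admissible $v$ the right side is at most $C\sqrt n\,\|\Psi^{(n)}\|^2$. Thus $\phi(v)$ is infinitesimally form bounded by $h_0$, uniformly in $P$, and the KLMN theorem defines $H(P)$ and $H$. We choose $c_0$ with $H(P)+c_0\ge\frac12h_0+2$.

For bounded Lipschitz functions $\varphi(x)$ we have, as forms,
\begin{equation*}
\re\,e^\varphi He^{-\varphi}=H-|\nabla\varphi|^2,\qquad\re H(P)=H(\re P)-|\im P|^2.
\end{equation*}
Apply the Lax--Milgram lemma with $\varphi=\min\{\delta d_Y,m\}$ and let $m\to\infty$. This gives \eqref{eq:G}, and the second identity gives the holomorphy of $G(P)$. With $\delta^2<E_0-\mu$, the same argument shows that every $\mu<E_0$ is regular.

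For $v1_{|k|\le K}$ in place of $v$, the commutation relations give
\begin{equation*}
a(k)G(P)\Phi=(H(P-k)+1+c_0)^{-1}\big(a(k)\Phi-v(k)G(P)\Phi\big),\qquad\Phi\in D(N^{1/2}).
\end{equation*}
By \eqref{eq:form} and \eqref{eq:tail}, the cutoff forms converge as $K\to\infty$ relative to $h_0$, uniformly in $P$. Both sides therefore converge in $L^2_{\rm loc}(dk;\cF)$, which proves \eqref{eq:pull}.

\section{Proof of Lemma \ref{lem:helm}}\label{app:helm}

Let $h=(-\Delta-r^2)u$ with $\|h\|_{Y,\delta}=1$. Write $\cS h$ for the restriction of $\hat h$ to the sphere $|q|=r$. Since $\hat h$ is holomorphic for $|\im q|<\delta$ and $u\in L^2$, we have $\cS h=0$.

Conversely, let $h$ decay exponentially and satisfy $\cS h=0$. Then $\hat h/(q^2-r^2)$ is holomorphic in a thinner tube, and near the sphere it is bounded by Cauchy's estimates. By the Paley--Wiener theorem it defines an exponentially decaying solution, which is the only solution in $L^2$. This also proves the lemma for $n=1$.

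By induction on $n$ it now suffices to split $Y$ into two proper subsets $Y_1,Y_2$, and $h$ into $h_1'+h_2'$, such that $\cS h_i'=0$ and $\|h_i'\|_{Y_i,\delta_1}\le C$. The constants $\delta_1$ and $C$ may depend only on $r$, $n$ and $\delta$.

\medskip\noindent\emph{A correction.} There is $a_1>0$ with the following property. For every $h_1$ with $\|h_1\|_{0,\delta}<\infty$ there is $h_*$ such that
\begin{equation}\label{eq:corr}
\cS h_*=\cS h_1,\qquad\|h_*\|_{0,a_1/2}\le C\|\cS h_1\|^{1/2}\|h_1\|_{0,\delta}^{1/2}.
\end{equation}
To see this, let $\mathcal L$ multiply the spherical harmonics of degree $l$ by $l$. For $0<t<1$, the operator $t^{\mathcal L}$ has the Poisson kernel. That kernel is a multiple of $(a^2+|q-q'|^2)^{-3/2}$ with $a=r(1-t)/\sqrt t$, and hence of the Fourier transform of the Bessel function $K_0(a|x|)$. Thus
\begin{equation*}
\cS\,K_0(a|x|)\,\cS^*=c_t\,t^{\mathcal L},\qquad c_t>0.
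\end{equation*}
Choose $t$ so that $a=\delta$. Then $\|t^{-\mathcal L/2}\cS h_1\|\le C\|K_0(\delta|x|)^{-1/2}h_1\|\le C\|h_1\|_{0,\delta}$. Let $a_1$ correspond to $t_1=t^{1/4}$, and put $h_*=c_{t_1}^{-1}K_0(a_1|x|)\cS^*t_1^{-\mathcal L}\cS h_1$. Since $\cS^*$ maps into $L^\infty$, we have $\|h_*\|_{0,a_1/2}\le C\|t^{-\mathcal L/4}\cS h_1\|$. Interpolation gives \eqref{eq:corr}.

\medskip\noindent\emph{An extreme cluster.} Let $D=\operatorname{diam}Y$. After a translation, $0\in Y$ and $-De\in Y$ for a unit vector $e$. Suppose that no point of $Y$ satisfies $\varepsilon D<|y|\le\varepsilon'D$, where $0<\varepsilon<\varepsilon'\le\frac12$. Let $Y_1=Y\cap\{|y|\le\varepsilon D\}$ and $Y_2=Y\setminus Y_1$. Split $h=h_1+h_2$ according to whether $x$ is closer to $Y_1$ or to $Y_2$. Then $\|h_i\|_{Y_i,\delta}\le1$ and
\begin{equation}\label{eq:hi}
\|\hat h_i(q)\|\le C\max_{y\in Y_i}e^{y\cdot\im q},\qquad|\im q|\le\delta/2.
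\end{equation}
For $y\in Y_2$, the inequality $|y+De|\le D$ gives $y\cdot e\le-\varepsilon'^2D/2$.

For a unit vector $\omega\perp e$ consider the complex great circle $q(\zeta)=r(e\sin\zeta+\omega\cos\zeta)$. We restrict it to the strip $|\im\zeta|\le\tau$, where $r\sinh\tau=\delta/2$. On this strip $\hat h_1=-\hat h_2$, by analytic continuation from real $\zeta$. By \eqref{eq:hi} for $i=1$, we have $\|\hat h_1\|\le Ce^{\delta\varepsilon D/2}$ throughout the strip.

For $\zeta=s+i\tau$ we have $\im q=\frac\delta2(e\cos s-\omega\sin s)$. If $|s|\le\varepsilon'^2/4$, then \eqref{eq:hi} for $i=2$ gives $\|\hat h_1\|\le Ce^{-\delta\varepsilon'^2D/8}$. The function $\log\|\hat h_1(q(\zeta))\|$ is subharmonic and $2\pi$-periodic, and the real great circles cover the sphere. The two-constants theorem therefore yields
\begin{equation*}
\|\cS h_1\|\le Ce^{\delta\varepsilon D/2-\kappa D},
\end{equation*}
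where $\kappa=\kappa(\varepsilon')>0$ does not depend on $\varepsilon$. Since $\|h_1\|_{0,\delta}\le e^{\delta\varepsilon D}$, the correction \eqref{eq:corr} satisfies
\begin{equation*}
\|h_*\|_{0,a_1/2}\le Ce^{-\kappa D/4},\qquad\text{provided that }\delta\varepsilon\le\kappa/4.
\end{equation*}
As $d_{Y_2}(x)\le|x|+D$, the functions $h_1'=h_1-h_*$ and $h_2'=h_2+h_*$ then have the required properties, with $\delta_1=\min\{\delta,a_1/2,\kappa/4\}$.

It remains to choose $\varepsilon$ and $\varepsilon'$. Put $\varepsilon_0=\frac12$ and $\varepsilon_{i+1}=\min\{\varepsilon_i/2,\kappa(\varepsilon_i)/(4\delta)\}$. One of the $n$ shells $\varepsilon_{i+1}D<|y|\le\varepsilon_iD$, $0\le i<n$, contains no point of $Y$. We take $(\varepsilon,\varepsilon')=(\varepsilon_{i+1},\varepsilon_i)$. Only finitely many pairs occur, so all constants are independent of $Y$.\qed

\begin{thebibliography}{LMM23}\small
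\bibitem[AC71]{AC71} J.~Aguilar and J.~M. Combes. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. \emph{Commun. Math. Phys.} 22, 1971.
\bibitem[AMZ05]{AMZ05} N.~Angelescu, R.~A. Minlos and V.~A. Zagrebnov. Lower spectral branches of a particle coupled to a Bose field. \emph{Rev. Math. Phys.} 17, 2005.
\bibitem[CT73]{CT73} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Commun. Math. Phys.} 34, 1973.
\bibitem[DM15]{DM15} W.~Dybalski and J.~S. M{\o}ller. The translation invariant massive Nelson model: III. Asymptotic completeness below the two-boson threshold. \emph{Ann. Henri Poincar\'e} 16, 2015.
\bibitem[EMR15]{EMR15} M.~Engelmann, J.~S. M{\o}ller and M.~G. Rasmussen. Local spectral deformation. arXiv:1508.03474.
\bibitem[Fey55]{Fey55} R.~P. Feynman. Slow electrons in a polar crystal. \emph{Phys. Rev.} 97, 1955.
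\bibitem[Fr\"o54]{Fro54} H.~Fr\"ohlich. Electrons in lattice fields. \emph{Adv. Phys.} 3, 1954.
\bibitem[Fr\"o73]{Fro73} J.~Fr\"ohlich. On the infrared problem in a model of scalar electrons and massless, scalar bosons. \emph{Ann. Inst. H. Poincar\'e A} 19, 1973.
\bibitem[GL91]{GL91} B.~Gerlach and H.~L\"owen. Analytical properties of polaron systems or: Do polaronic phase transitions exist or not? \emph{Rev. Mod. Phys.} 63, 1991.
\bibitem[GLL01]{GLL01} M.~Griesemer, E.~H. Lieb and M.~Loss. Ground states in non-relativistic quantum electrodynamics. \emph{Invent. Math.} 145, 2001.
\bibitem[Lan33]{Lan33} L.~D. Landau. \"Uber die Bewegung der Elektronen im Kristallgitter. \emph{Phys. Z. Sowjetunion} 3, 1933.
\bibitem[LLP53]{LLP53} T.~D. Lee, F.~E. Low and D.~Pines. The motion of slow electrons in a polar crystal. \emph{Phys. Rev.} 90, 1953.
\bibitem[LMM23]{LMM23} J.~Lampart, D.~Mitrouskas and K.~My\'sliwy. On the global minimum of the energy-momentum relation for the polaron. \emph{Math. Phys. Anal. Geom.} 26:17, 2023. arXiv:2206.14708.
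\bibitem[Mit26]{Mit26} D.~Mitrouskas. Absence of excited bound states for all fibers of the Fr\"ohlich polaron at weak coupling. arXiv:2611.09586.
\bibitem[M{\o}l06]{Mol06} J.~S. M{\o}ller. The polaron revisited. \emph{Rev. Math. Phys.} 18, 2006.
\bibitem[MR13]{MR13} J.~S. M{\o}ller and M.~G. Rasmussen. The translation invariant massive Nelson model: II. The continuous spectrum below the two-boson threshold. \emph{Ann. Henri Poincar\'e} 14, 2013.
\bibitem[MS23]{MS23} D.~Mitrouskas and R.~Seiringer. Ubiquity of bound states for the strongly coupled polaron. arXiv:2211.03606.
\bibitem[Pol23]{Pol23} S.~Polzer. Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron. \emph{Lett. Math. Phys.} 113, 2023.
\bibitem[Rel43]{Rel43} F.~Rellich. \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten. \emph{Jahresber. Deutsch. Math.-Verein.} 53, 1943.
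\bibitem[RS78]{RS78} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV}. Academic Press, 1978.
\bibitem[Sch26]{Sch26} T.~Schmidt. The Fr\"ohlich polaron at large total momentum in $d=3$. arXiv:2610.16081.
\bibitem[Sei23]{Sei23} R.~Seiringer. Absence of excited eigenvalues for Fr\"ohlich type polaron models at weak coupling. arXiv:2210.17123.
\bibitem[Tho73]{Tho73} L.~E. Thomas. Time dependent approach to scattering from impurities in a crystal. \emph{Commun. Math. Phys.} 33, 1973.
\end{thebibliography}

\end{document}
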